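\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fd}{\mathfrak d}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\bone}{{\bm 1}}
\newcommand{\beps}{{\bm\epsilon}}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
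\newcommand{\p}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\Fi}{F_\infty}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Rational torsion and Eisenstein measures]
{Rational torsion points of Drinfeld modular Jacobians and Eisenstein measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J_0(\fn)$ be the Drinfeld modular Jacobian of level $\fn\in\F_q[T]$, and let $\ell\nmid q(q-1)$ be a prime. For square-free $\fn$, Papikian and Wei showed that the $\ell$-primary rational torsion of $J_0(\fn)$ is cuspidal, and found its structure. We give a short proof of their theorem, based on measures with values in $\Q_\ell/\Z_\ell$. The proof of cuspidality applies to every level.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The classical modular Jacobians}
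Ogg conjectured, and Mazur \cite{Mazur} proved, that for prime $N$ the difference of the two cusps of $X_0(N)$ generates the torsion subgroup of $J_0(N)(\Q)$. For square-free $N$ and primes $\ell\geq 5$, Ohta \cite{Ohta} showed that the $\ell$-primary rational torsion is cuspidal by comparing the index of an Eisenstein ideal with the order of the cuspidal group. Ribet and Wake \cite{RW} reproved this for $\ell\nmid 6N$ using Galois representations, without computing either number. Recently Najman, Nie, Wei, Zhu and Zou \cite{NNWZZ} treated all $N$ and all $\ell$. They use the unbounded denominators theorem to show that a function in $\Q(X_0(N))$ whose divisor is a multiple of $m$ is the product of a modular unit and an $m$-th power.

\subsection{The Drinfeld modular Jacobians}
Put $A=\F_q[T]$, $F=\F_q(T)$ and $\Fi=\F_q(\!(1/T)\!)$, and write $\C_\infty$ for a completed algebraic closure of $\Fi$. Gothic letters stand for monic polynomials, $\fp$ is always irreducible, and $|\fn|=q^{\deg\fn}$. The matrices in $\GL_2(A)$ that are upper triangular modulo $\fn$ form a group $\G_0(\fn)$, which acts on $\Omega=\C_\infty-\Fi$. The quotient is the set of $\C_\infty$-points of the modular curve $Y_0(\fn)$ over $F$; see \cite{Drinfeld}. Adding the cusps gives a smooth projective curve $X_0(\fn)$, with Jacobian $J_0(\fn)$.

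We write $\cT(\fn)$ for the torsion subgroup of $J_0(\fn)(F)$. The classes of $F$-rational divisors of degree $0$ supported on the cusps form a subgroup $\cC(\fn)$ of $\cT(\fn)$; see \cite{Finiteness}. For square-free $\fn$ every cusp is rational, so $\cC(\fn)$ is then the whole cuspidal divisor class group. The counterpart of Ogg's conjecture, surveyed in \cite{AHP}, reads as follows.

\begin{conj}
$\cT(\fn)=\cC(\fn)$ for every $\fn$.
\end{conj}

P\'al \cite{Pal} settled the case of prime level. For $\ell\nmid q(q-1)$, the equality of the $\ell$-primary parts $\cT(\fn)_\ell$ and $\cC(\fn)_\ell$ is due to Papikian and Wei \cite{PW} when $\fn$ is square-free, and to Ho \cite{Ho} when $\fn$ is a prime power.

To state the result of \cite{PW}, let $\fn=\fp_1\cdots\fp_s$ be square-free. In $\E=\{\pm1\}^s$ consider $\bone=(1,\dots,1)$ and $\beps_H=((-1)^{\deg\fp_i})_i$. For $\beps=(\eps_i)\in\E$ put
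$$
P(\beps)=\prod_{i=1}^s(1+\eps_i|\fp_i|),\qquad
N(\beps)=\begin{cases}
1 & \text{if }\beps=\bone,\\
P(\beps) & \text{if }\beps=\beps_H\neq\bone,\\
P(\beps)/(q+1) & \text{otherwise.}
\end{cases}
$$
Our purpose is to give a simpler proof of the following theorem.

\begin{thm}[Papikian--Wei]\label{thmMain}
If $\fn$ is square-free and $\ell\nmid q(q-1)$ is prime, then
$$
\cT(\fn)_\ell=\cC(\fn)_\ell\cong\bigoplus_{\beps\in\E}\Z_\ell/N(\beps)\Z_\ell .
$$
\end{thm}

Our argument for the equality makes no use of the hypothesis on $\fn$. It therefore gives the next statement, which appears to be new in this generality.

\begin{thm}\label{thmAll}
$\cT(\fn)_\ell=\cC(\fn)_\ell$ for every $\fn$ and every prime $\ell\nmid q(q-1)$.
\end{thm}

Here is the plan. Represent a point of $\cT(\fn)_\ell$ by a divisor $D$, and write $\ell^kD=\dv(h)$. The obstruction to extracting an $\ell^k$-th root of $h$ is a $\Q_\ell/\Z_\ell$-valued measure on $\p^1(\Fi)$, which is Eisenstein by the Eichler--Shimura relation. In Section \ref{sMeasures} we show that, apart from its constant term, such a measure is determined by the Fourier coefficients indexed by the divisors of $\fn$. Because $\Q_\ell/\Z_\ell$ is divisible, these coefficients can be matched by those of the measures attached to the discriminant functions $\Delta(\fd z)$, $\fd\mid\fn$: one only has to solve a triangular linear system. This is done in Section \ref{sEis}. In Section \ref{sProof} we conclude that, for $k$ large, $h$ is a modular unit times an $\ell^k$-th power, so that the class of $D$ is cuspidal. The same obstruction gives the structure of $\cC(\fn)_\ell$.

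\begin{rem}
The proof in \cite{PW} embeds $\cT(\fn)_\ell$, through the component group of the N\'eron model at $\infty$, into a module of cuspidal harmonic cochains with values in $\Z/\ell^k\Z$. It computes each Atkin--Lehner eigenspace of that module and then compares orders. Its hardest part is the eigenspace of $\beps_H$ for $\ell\mid q+1$, where the first coefficient of the relevant Eisenstein series is not invertible. That case takes three separate propositions, involving trace maps and inductions on $s$ and $k$. With divisible coefficients it is enough that the first coefficient be non-zero, and this analysis is not needed. We also do without N\'eron models, the uniformization of $J_0(\fn)$, quotient graphs, cuspidal cochains and the comparison of orders. No result of \cite{PW} is used.
\end{rem}

Several of the ideas come from earlier work. The passage from rational torsion to Eisenstein cochains by way of the place $\infty$ is due to P\'al \cite{Pal}. Our measures are the pseudo-harmonic cochains of \cite{PW} in another language, and the measure $E$ below is $q-1$ times their $\widetilde E$. The sieving of Fourier coefficients in \S\ref{ssAL} goes back to Atkin and Lehner \cite{AL}, and is used in \cite{Ohta} and \cite{PW}. Proposition \ref{propUnique} plays the role of the quadratic relation for $U_p$ that Ribet and Wake \cite{RW} derive from Galois representations. The strategy of dividing $h$ by a modular unit and extracting a root is also that of \cite{NNWZZ}; in our setting van der Put's exact sequence supplies the root. Finally, the divisors $D^\beps$ of \S\ref{ssStructure} are those of \cite{PW}, and their orders are found by Gekeler's method \cite{Discriminant}.

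\section{Measures and Hecke operators}\label{sMeasures}

\subsection{Notation}
We fix a prime $\ell\nmid q(q-1)$ and put $M=\Q_\ell/\Z_\ell$. Since $q(q-1)$ is even, $\ell$ is odd. Thus $2$, $q$ and $q-1$ act invertibly on $M$. Let $p$ be the characteristic of $F$, let $\pi=1/T$, and let $\cO=\F_q[\![\pi]\!]$. We use the matrices
$$
B_\fd=\begin{pmatrix}\fd&0\\0&1\end{pmatrix},\qquad
S_y=\begin{pmatrix}1&y\\0&1\end{pmatrix}\quad(y\in\Fi).
$$

\subsection{Measures and their Fourier coefficients}

\begin{defn}
A \textit{measure} is a finitely additive function $\mu$ on the compact open subsets of $\p^1(\Fi)$, with values in $\Z$ or in $M$. Its \textit{mass} is $\mu(\p^1(\Fi))$. For $\gamma\in\GL_2(\Fi)$ put $(\mu|\gamma)(U)=\mu(\gamma U)$. We say that $\mu$ has \textit{level} $\fn$ if it is fixed by $\G_0(\fn)$.
\end{defn}

Let $\res(x)$ be the coefficient of $\pi$ in $x\in\Fi$. Choose a primitive $p$-th root of unity $\zeta\in\C$ and put $\eta(x)=\zeta^{\mathrm{Tr}_{\F_q/\F_p}\res(x)}$. The characters of $\Fi/A\cong\pi\cO$ are the functions $x\mapsto\eta(mx)$ with $m\in A$. The \textit{Fourier coefficients} of $\mu$ are
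$$
c_m(\mu)=\int_{\pi\cO}\eta(mx)\,d\mu(x)\qquad(m\in A).
$$
These are finite sums, taken in $\Z[\zeta]$ or $M\otimes\Z[\zeta]$. For $m\in F-A$ we put $c_m(\mu)=0$.

Suppose $\mu$ has level $\fn$. Then it is invariant under translation by $A$ and multiplication by $\F_q^\times$. In particular $c_{tm}(\mu)=c_m(\mu)$ for $t\in\F_q^\times$, and the sets $\{x\in\pi\cO:\res(mx)=t\}$ with $t\in\F_q^\times$ all have the same measure. Hence
\begin{equation}\label{eqRational}
c_m(\mu)=\mu(\pi\cO)-q\cdot\mu\{x\in\pi\cO:\res(mx)=1\},
\end{equation}
so the coefficients in fact lie in $\Z$ or $M$.

\begin{lem}\label{lemFourier}
A measure of level $\fn$ whose Fourier coefficients all vanish is zero.
\end{lem}

\begin{proof}
By Fourier inversion on the $p$-groups $\pi\cO/\pi^k\cO$, the measure vanishes on the compact open subsets of $\pi\cO$, hence on those of $\Fi$. The translates of $\Fi$ under $\G_0(\fn)$ cover $\p^1(\Fi)$.
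\end{proof}

\subsection{Hecke operators and averaging operators}
Let $R_\fp$ consist of $B_\fp$ and the matrices $\sm{1}{b}{0}{\fp}$ with $b\in A$, $\deg b<\deg\fp$. For $\mu$ of level $\fn$ define
$$
\mu|T_\fp=\sum_{\alpha\in R_\fp}\mu|\alpha,\qquad
\mu|\Pi_\fd=\frac1{|\fd|}\sum_{b\in A/\fd}\mu|S_{b/\fd},
$$
the latter only when $\mu$ is $M$-valued.

\begin{lem}\label{lemOps}
Let $\mu$ have level $\fn$, and let $m\in A$.
\begin{enumerate}
\item $c_m(\mu|S_y)=\eta(-my)\,c_m(\mu)$.
\item $c_m(\mu|T_\fp)=c_{m\fp}(\mu)+|\fp|\,c_{m/\fp}(\mu)$.
\item $\mu|B_\fd$ has level $\fn\fd$, and $c_m(\mu|B_\fd)=|\fd|\,c_{m/\fd}(\mu)$.
\item $\mu|\Pi_\fd$ has level $\fn\fd^2$. Its $m$-th coefficient is $c_m(\mu)$ if $\fd\mid m$, and $0$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
The formulas follow by changing variables and using two facts. First, $\fd\pi\cO$ is the disjoint union of the sets $b+\pi\cO$ with $b\in A$, $\deg b<\deg\fd$. Second, $\sum_{b\in A/\fd}\eta(mb/\fd)$ equals $|\fd|$ if $\fd\mid m$, and $0$ otherwise.

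The level in (3) comes from $B_\fd\G_0(\fn\fd)B_\fd^{-1}\subset\G_0(\fn)$. For (4), let $\gamma\in\G_0(\fn\fd^2)$ have diagonal entries $u,v$. These are units modulo $\fd$, so the congruence $ub'\equiv vb$ defines a permutation $b\mapsto b'$ of $A/\fd$. Multiplying out gives $S_{b/\fd}\gamma S_{-b'/\fd}\in\G_0(\fn)$. Thus $\gamma$ permutes the terms of $\mu|\Pi_\fd$.
\end{proof}

\begin{defn}
A measure $\mu$ of level $\fn$ is \textit{Eisenstein} if $\mu|T_\fp=(|\fp|+1)\mu$ for all $\fp\nmid\fn$.
\end{defn}

\subsection{A vanishing result of Atkin--Lehner type}\label{ssAL}
In this subsection all measures are $M$-valued.

\begin{lem}\label{lemKey}
Let $\mu$ have level $\fn=\fp^e\fn'$, where $e\geq0$ and $\fp\nmid\fn'$. Suppose that $c_m(\mu)=0$ whenever $\fp^{e+1}\nmid m$. Then $c_m(\mu)=0$ for all $m\neq0$, and $(|\fp|^2-1)c_0(\mu)=0$.
\end{lem}

\begin{proof}
By Lemmas \ref{lemFourier} and \ref{lemOps} (4), $\mu=\mu|\Pi_{\fp^{e+1}}$. So $\mu$ is fixed by $S_{1/\fp^{e+1}}$, and therefore by
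$$
\alpha=\begin{pmatrix}1&\fp^{-e-1}\\0&1\end{pmatrix}\begin{pmatrix}1&0\\ \fn&1\end{pmatrix}
=\begin{pmatrix}(\fp+\fn')/\fp&\fp^{-e-1}\\ \fn&1\end{pmatrix}.
$$
Since $\fp+\fn'$ and $\fp\fn$ are coprime, they form the first column of some $\gamma\in\G_0(\fn)$ of determinant $1$. This column is $\fp$ times the first column of $\alpha$, so $\alpha^{-1}\gamma=\sm{\fp}{*}{0}{1/\fp}$. This matrix fixes $\mu$, and up to a scalar it equals $B_{\fp^2}S_y$ for some $y\in F$. By Lemma \ref{lemOps},
$$
c_m(\mu)=\eta(-my)\,|\fp|^2\,c_{m/\fp^2}(\mu)\qquad(m\in A).
$$
For $m=0$ this is the second claim. For $m\neq0$, iterate until the index leaves $A$.
\end{proof}

\begin{prop}\label{propUnique}
Let $\mu$ be Eisenstein of level $\fn$, with $c_\fd(\mu)=0$ for all $\fd\mid\fn$. Then $c_m(\mu)=0$ for all $m\neq0$, and $(q+1)c_0(\mu)=0$.
\end{prop}

\begin{proof}
For $\fp\nmid\fn$, Lemma \ref{lemOps} (2) gives
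$$
c_{m\fp}(\mu)=(|\fp|+1)c_m(\mu)-|\fp|\,c_{m/\fp}(\mu).
$$
By induction on $\deg k$, it follows that $c_{\fd k}(\mu)=0$ whenever $\fd\mid\fn$ and $k\neq 0$ is coprime to $\fn$.

Write $\fn=\fp_1^{e_1}\cdots\fp_s^{e_s}$, and put
$$
\mu_0=\mu,\qquad \mu_i=\mu_{i-1}-\mu_{i-1}|\Pi_{\fp_i^{e_i+1}}\quad(1\leq i\leq s).
$$
Passing from $\mu_{i-1}$ to $\mu_i$ deletes the coefficients whose index is divisible by $\fp_i^{e_i+1}$, and changes the level only at $\fp_i$. We claim that $c_m(\mu_i)=0$ for all $m\neq0$ and all $i$. For $i=s$ this was shown above. If it holds for some $i\geq1$, then $\mu_{i-1}$ satisfies the hypothesis of Lemma \ref{lemKey} with $\fp=\fp_i$ and $e=e_i$, so it holds for $i-1$.

The case $i=0$ is the first assertion. Lemma \ref{lemKey} now applies to $\mu$ with $\fp=T$, and gives $(q^2-1)c_0(\mu)=0$.
\end{proof}

\section{Eisenstein measures}\label{sEis}

Let $\cM_0$ be the group of $\Z$-valued measures of mass $0$; it is the same as the group of integral harmonic cochains on the Bruhat--Tits tree. Let $\cO(\Omega)^\times$ be the group of invertible holomorphic functions on $\Omega$. By a theorem of van der Put (see \cite[\S2.7]{FvdP} or \cite[(1.7.2)]{GR}) there is an exact sequence
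\begin{equation}\label{eqvdP}
1\to\C_\infty^\times\to\cO(\Omega)^\times\xrightarrow{\ r\ }\cM_0\to0 .
\end{equation}
Here $r(u\circ\gamma)=r(u)|\gamma$ for $\gamma\in\GL_2(\Fi)$, and $r(z-x)=\delta_x-\delta_\infty$ for $x\in\Fi$, where $\delta_x$ is the Dirac measure at $x$.

The Drinfeld discriminant $\Delta\in\cO(\Omega)^\times$ satisfies $\Delta(\gamma z)=(cz+d)^{q^2-1}\Delta(z)$ for $\gamma=\sm{a}{b}{c}{d}\in\GL_2(A)$. Put $\Delta_\fd(z)=\Delta(\fd z)$ and
$$
E=(q^2-1)\delta_\infty-r(\Delta),\qquad E_\fd=E|B_\fd .
$$
Each $E_\fd$ has mass $q^2-1$, and
\begin{equation}\label{eqUnit}
r(\Delta_\fd/\Delta)=E-E_\fd .
\end{equation}

\begin{lem}\label{lemE}
The measures $E_\fd$ have the following properties.
\begin{enumerate}
\item If $\fd\mid\fn$, then $E_\fd$ is Eisenstein of level $\fn$.
\item $c_0(E)=q-1$ and $c_1(E)=-(q-1)^2(q+1)$.
\item Let $a\in M$ satisfy $(q+1)a=0$. Then $c_m(aE)=0$ for $m\neq0$, and $aE_\fd=|\fd|\,aE=(-1)^{\deg\fd}aE$.
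\end{enumerate}
\end{lem}

\begin{proof}
(1) For $\gamma$ as above, $r(cz+d)=\delta_\infty|\gamma-\delta_\infty$, so $E$ has level $1$. The function $\prod_{\alpha\in R_\fp}\big(\Delta(\alpha z)/\Delta(z)\big)$ is a unit on the affine line $Y_0(1)$, hence constant. Therefore $r(\Delta)|T_\fp=(|\fp|+1)r(\Delta)$ for all $\fp$; cf.\ \cite[Cor.~2.11]{Discriminant}. The same relation holds for $\delta_\infty$, so $E$ is Eisenstein. Finally, the identity $B_\fd\sm{1}{b}{0}{\fp}=\sm{1}{\fd b}{0}{\fp}B_\fd$ shows that $E|B_\fd|T_\fp=E|T_\fp|B_\fd$ for $\fp\nmid\fd$.

(2) The group $\GL_2(\F_q)$ permutes transitively the $q+1$ fibres of the reduction map $\p^1(\Fi)\to\p^1(\F_q)$. One of them is $\pi\cO$, so $E(\pi\cO)=q-1$. The map $x\mapsto1/x$ sends $\pi+\pi^2\cO$ onto $T+\cO$, which is a disjoint union of $q$ translates of $\pi\cO$ by elements of $A$. Hence $E(\pi+\pi^2\cO)=q(q-1)$, and (\ref{eqRational}) gives $c_1(E)=(q-1)(1-q^2)$.

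(3) By (2), $c_1(aE)=0$, so the first claim is Proposition \ref{propUnique} in level $1$. By Lemma \ref{lemOps} (3), the measures $aE_\fd$ and $|\fd|\,aE$ then have the same Fourier coefficients.
\end{proof}

\begin{thm}\label{thmEis}
Every $M$-valued Eisenstein measure $\mu$ of level $\fn$ has the form $\sum_{\fd\mid\fn}a_\fd E_\fd$ with $a_\fd\in M$.
\end{thm}

\begin{proof}
For $\fm,\fd\mid\fn$, the integers $c_\fm(E_\fd)=|\fd|\,c_{\fm/\fd}(E)$ form a triangular matrix with non-zero diagonal. Since $M$ is divisible, we can choose $a_\fd\in M$ so that $\mu'=\mu-\sum a_\fd E_\fd$ has $c_\fm(\mu')=0$ for all $\fm\mid\fn$. By Proposition \ref{propUnique}, $c_m(\mu')=0$ for $m\neq0$, and $c_0(\mu')=(q-1)a$ with $(q+1)a=0$. By Lemma \ref{lemE}, these are the Fourier coefficients of $aE$. Hence $\mu'=aE_1$.
\end{proof}

\section{Proofs of the main theorems}\label{sProof}

Write $X=X_0(\fn)$ and $J=J_0(\fn)$. We regard rational functions on $X$ as meromorphic functions on $\Omega$. Besides (\ref{eqvdP}), the proof of Theorem \ref{thmAll} uses three standard facts.

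\begin{enumerate}
\item[(a)] Every divisor on $\Omega$ is the divisor of a meromorphic function; see \cite[\S2.7]{FvdP}.
\item[(b)] The map $\Omega\to Y_0(\fn)$ is defined over $\Fi$. The functions $\Delta_\fd/\Delta$ for $\fd\mid\fn$, and the $j$-invariant, belong to $F(X)$. We have $j=g^{q+1}/\Delta$ with $g$ holomorphic on $\Omega$, and $j\colon X\to\p^1$ has degree $\psi=|\fn|\prod_{\fp\mid\fn}(1+|\fp|^{-1})$. See \cite{Drinfeld} and \cite{Discriminant}.
\item[(c)] For $\fp\nmid\fn$, the variety $J$ has good reduction at $\fp$, and the Hecke correspondence $T_\fp$ reduces to the sum of Frobenius and Verschiebung. This is the Eichler--Shimura relation; see \cite{Drinfeld}.
\end{enumerate}

Reduction at $\fp\nmid\fn$ is injective on $\cT(\fn)_\ell$, and Frobenius fixes the image. So (c) implies that $T_\fp$ acts on $\cT(\fn)_\ell$ as $|\fp|+1$.

\subsection{Roots of modular functions}
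Let $L$ be a power of $\ell$. Consider the group of non-zero meromorphic functions $h$ on $\Omega$ whose order at every point is divisible by $L$. By (a), such a function can be written as $h=\theta^Lu$ with $\theta$ meromorphic and $u\in\cO(\Omega)^\times$. The factor $u$ is unique up to the $L$-th power of a unit, so
$$
r_L(h)=\tfrac1L\,r(u)\bmod\Z_\ell
$$
is a well-defined $M$-valued measure of mass $0$. The map $r_L$ is a $\GL_2(\Fi)$-equivariant homomorphism. It kills $L$-th powers and constants, and $r_{\ell L}(h^\ell)=r_L(h)$.

\begin{lem}\label{lemRoot}
Let $h\in F(X)^\times$ have all its orders on $\Omega$ divisible by $L$. Then $h$ is an $L$-th power in $\C_\infty(X)$ if and only if $r_L(h)=0$.
\end{lem}

\begin{proof}
Only sufficiency needs proof. If $r_L(h)=0$, then by (\ref{eqvdP}) we have $h=f^L$ with $f$ meromorphic on $\Omega$. For $\gamma\in\G_0(\fn)$ we get $f\circ\gamma=\chi(\gamma)f$, where $\chi(\gamma)$ is an $L$-th root of unity.

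Let $\sigma$ be a continuous automorphism of $\C_\infty$ over $\Fi$ that induces the $q$-th power map on $\overline{\F}_q$. Since $h$ is defined over $\Fi$, the function $f^\sigma=\sigma\circ f\circ\sigma^{-1}$ is another meromorphic $L$-th root of $h$, hence a constant multiple of $f$. On the other hand $f^\sigma\circ\gamma=\chi(\gamma)^qf^\sigma$. Thus $\chi(\gamma)^{q-1}=1$, and $\chi(\gamma)=1$ because $\ell\nmid q-1$.

So $f$ descends to $Y_0(\fn)$. The equation $f^L=h$ bounds its growth at the cusps, so it is meromorphic on $X$, and therefore rational.
\end{proof}

\subsection{Proof of Theorem \ref{thmAll}}
Let $x\in\cT(\fn)_\ell$. Since $X$ has a rational point, the cusp $\infty$, we can represent $x$ by an $F$-rational divisor $D$. Write $LD=\dv(h)$ with $L$ a power of $\ell$ and $h\in F(X)^\times$. Then $\mu=r_L(h)$ is a measure of level $\fn$.

Let $\fp\nmid\fn$. By (c), $T_\fp D-(|\fp|+1)D$ is the divisor of a function $w$ on $X$. The function $\prod_{\alpha\in R_\fp}h\circ\alpha$ has divisor $L\,T_\fp D$, so it is a constant multiple of $h^{|\fp|+1}w^L$. Applying $r_L$, we see that $\mu$ is Eisenstein. By Theorem \ref{thmEis},
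$$
\mu=\sum_{\fd\mid\fn}a_\fd E_\fd,\qquad a_\fd\in M .
$$
Put $a=\sum a_\fd$. Since $\mu$ has mass $0$, we have $(q+1)a=0$. If $\fn$ has a prime factor $\fp$ of odd degree, then $\frac a2(E_1+E_\fp)=0$ by Lemma \ref{lemE} (3). In that case we subtract this relation, and so arrange that $a=0$.

After replacing $(h,L)$ by $(h^{\ell^k},\ell^kL)$ for a large $k$, we may write $a_\fd=b_\fd/L$ with $b_\fd\in\Z$. Put
$$
b=\sum_{\fd\mid\fn}b_\fd,\qquad u=\prod_{\fd\mid\fn}(\Delta_\fd/\Delta)^{b_\fd}\in F(X)^\times .
$$
By (\ref{eqUnit}), $r_L(hu)=aE$.

We check that $a=0$ also when all prime factors of $\fn$ have even degree. Since $L\mid(q+1)b$, the formula $j=g^{q+1}/\Delta$ gives $r_L(j^b)=-a\,r(\Delta)=aE$. By Lemma \ref{lemRoot}, $hu/j^b$ is an $L$-th power on $X$. Summing its orders at the points of $Y_0(\fn)(\C_\infty)$ gives $L\mid\psi b$, that is, $\psi a=0$. But $|\fp|\equiv1\pmod{q+1}$ for all $\fp\mid\fn$, so $\psi$ is congruent to a power of $2$ modulo $q+1$. Hence $a=0$.

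In all cases, then, $r_L(hu)=0$, and Lemma \ref{lemRoot} gives $hu=f^L$ with $f\in\C_\infty(X)$. The divisor
$$
D-\dv(f)=-\tfrac1L\,\dv(u)
$$
represents $x$. It is $F$-rational and supported on the cusps, so $x\in\cC(\fn)$. \qed

\subsection{Proof of Theorem \ref{thmMain}}\label{ssStructure}
It remains to compute $\cC(\fn)_\ell$ for $\fn=\fp_1\cdots\fp_s$ square-free. We recall the description of the cusps from \cite[\S3]{Discriminant} and \cite[Prop.~6.7]{Invariants}. They are the classes $[\fm]$ of $1/\fm$ for $\fm\mid\fn$, and they are $F$-rational. The Atkin--Lehner involution $W_{\fp_i}$ of $X$ exchanges $[\fm]$ and $[\fm\fp_i]$ for $\fp_i\nmid\fm$. By \cite[(3.10), (3.11)]{Discriminant},
\begin{equation}\label{eqOrd}
\ord_{[\fm]}\Delta_\fd=\frac{|\fn|\cdot|\gcd(\fm,\fd)|^2}{|\fm|\cdot|\fd|}\qquad(\fm,\fd\mid\fn).
\end{equation}

For $\beps\neq\bone$ put $\eps_\fd=\prod_{\fp_i\mid\fd}\eps_i$, so that $\sum_{\fd\mid\fn}\eps_\fd=0$, and let
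$$
D^\beps=\sum_{\fd\mid\fn}\eps_\fd[\fd],\qquad
\Delta^\beps=\prod_{\fd\mid\fn}\Delta_\fd^{\eps_\fd}\in F(X)^\times .
$$
By orthogonality of characters, the $D^\beps$ form a basis of the cuspidal divisors of degree $0$ over $\Z[1/2]$. Moreover $W_{\fp_i}D^\beps=\eps_iD^\beps$, so they lie in different eigenspaces for the involutions. As $\ell$ is odd,
$$
\cC(\fn)_\ell=\bigoplus_{\beps\neq\bone}\langle D^\beps\rangle_\ell ,
$$
where $\langle D^\beps\rangle$ is the subgroup of $J(F)$ generated by the class of $D^\beps$. By (\ref{eqOrd}),
$$
\ord_{[\fm]}\Delta^\beps=\prod_{\fp_i\mid\fm}(1+\eps_i|\fp_i|)\prod_{\fp_i\nmid\fm}(|\fp_i|+\eps_i)=\eps_\fn\eps_\fm P(\beps),
$$
so $\dv(\Delta^\beps)=\eps_\fn P(\beps)D^\beps$.

Let $L$ be a power of $\ell$ dividing $P(\beps)$. The divisor $\frac{P(\beps)}LD^\beps$ is principal exactly when $\Delta^\beps$ is an $L$-th power in $\C_\infty(X)$. By Lemma \ref{lemRoot} and (\ref{eqUnit}), this means that the $M$-valued measure $\frac1L\sum_\fd\eps_\fd E_\fd$ vanishes. Its coefficient $c_1$ is $\frac1Lc_1(E)$, so vanishing forces $L\mid q+1$. Conversely, if $L\mid q+1$, then by Lemma \ref{lemE} (3) the measure equals $\frac1LP(\beps)E=0$. Hence the order of $\langle D^\beps\rangle_\ell$ is the $\ell$-part of
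$$
P(\beps)\big/\gcd(P(\beps),\,q+1).
$$

Modulo $q+1$, the factor $1+\eps_i|\fp_i|$ of $P(\beps)$ is $2$ if $\eps_i=(-1)^{\deg\fp_i}$, and $0$ otherwise. So the greatest common divisor is a power of $2$ for $\beps=\beps_H$, and is $q+1$ for all other $\beps$. Therefore $\langle D^\beps\rangle_\ell\cong\Z_\ell/N(\beps)\Z_\ell$. Since $N(\bone)=1$, this and Theorem \ref{thmAll} complete the proof. \qed

\end{document}
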